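\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\RJ}{\mathbb{R}J}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\title{\bf Geodesic Motion of a Non-relativistic Spinning Particle Coupled to Gravity with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all Newton-Cartan backgrounds, of any dimension and with arbitrary torsion, in which a non-relativistic spinning particle falls exactly like a spinless one. A locally supersymmetric action is obtained by null reduction, and its spin coupling is shown to be the only covariant one of first order in derivatives. The equations of motion are given in closed form in terms of the momenta. The spin force vanishes for all spins in precisely three families of backgrounds: the conformally Newtonian ones, the $2+1$ dimensional Cauchy-Riemann manifolds with Fefferman's mass gauge field, and the Heisenberg groups. The second family has arbitrary curvature, and its only effect of spin is a shift of the mass. More generally, we find for every background the largest precession invariant class of spins that move geodesically. In $3+1$ dimensions twisting torsion deflects every nonzero spin.
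\end{abstract}

\section{Introduction}

Newton-Cartan (NC) geometry began as a covariant formulation of Newtonian gravity \cite{Cartan}. It now serves as the general background to which non-relativistic (NR) matter is coupled. Applications in condensed matter and holography require torsion, which means that the clock form $\tau$ is not closed \cite{Son,CHOR}. The background is called twistless if $\tau\wedge d\tau=0$, and twisting otherwise.

In general relativity a spinning body is pushed off its geodesic by the curvature \cite{MP}. The NR counterpart of this effect was studied by K\"unzle and Duval \cite{Kunzle}. In the pseudoclassical description, spin is carried by Grassmann variables and a local supersymmetry enforces the L\'evy-Leblond equation \cite{LL,GN}. Barducci, Casalbuoni and Gomis \cite{BCG} coupled such a particle to a torsionless NC background by a limit of the relativistic theory. Banerjee and Mukherjee \cite{BM} obtained an action by localising the galilean symmetry, and derived its equation of motion for vanishing torsion. Both papers conclude that the path is not a geodesic. Neither finds the backgrounds for which this conclusion fails, and in \cite{BM} the problem of writing the curved space equations in terms of the momenta was left open.

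Here we replace that conclusion by a necessary and sufficient condition, valid for arbitrary torsion and in every dimension. Without twist the answer is governed by a holonomy algebra. With twist the spin changes the inertia of the particle, and the force becomes cubic in the velocity. One might expect this to exclude geodesic motion altogether. We show instead that the twist can cancel the spin-curvature force exactly. This requires spacetime to be a strictly pseudoconvex Cauchy-Riemann (CR) manifold. For a spin aligned with the twist, it also requires the mass gauge field to be the one that appears in Fefferman's metric \cite{Fef,Lee}. None of these structures is assumed: all of them follow from the vanishing of the force.

Section 2 fixes the notation by means of the spinless particle. In section 3 the action of the spinning particle is constructed by the known method of null reduction, and the uniqueness of the coupling is proved. Section 4 gives the equations of motion and the exact spin force. The conditions for this force to vanish are solved in section 5, and the classification is stated in 5.5. Section 6 compares it with earlier work, and section 7 concludes.

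\section{Spinless Particle}

Spacetime is a connected manifold of dimension $d+1$, with $d\geq2$. It carries a smooth clock form $\tau$, spatial coframe $e^a$ and mass gauge field $M$. The dual frame is $(e_0,e_a)$, and $H=\ker\tau$ is the bundle of spatial vectors. Worldlines satisfy $\tau(\dot x)>0$, and their velocity is $v^a=e^a(\dot x)/\tau(\dot x)$. The spinless Lagrangian is $mL_0$, where
\begin{equation}
L_0=\tfrac12\,\tau(\dot x)\,v^2+M(\dot x). \label{L0}
\end{equation}
We call its extremals geodesics. For $d\tau=0$ they are the geodesics of the usual NC connection. They are unchanged by local rotations, by gauge transformations of $M$, and by the local boosts and Weyl transformations
\begin{equation}
(\tau,e,M)\to(\tau,\;e+b\tau,\;M-b\cdot e-\tfrac12b^2\tau),\qquad
(\tau,e,M)\to(\Omega^2\tau,\;\Omega e,\;M). \label{sym}
\end{equation}
Backgrounds related by these transformations will be called equivalent.

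The field strengths have the components
\begin{equation}
W_{ab}=d\tau(e_a,e_b),\quad \alpha_a=d\tau(e_0,e_a),\quad
G_{ab}=dM(e_a,e_b),\quad \beta_a=dM(e_a,e_0).
\end{equation}
The matrix $W$ is the twist. It is invariant under (\ref{sym}), whereas a boost sends $\alpha$ to $\alpha+Wb$. We use matrix notation, with $y\wedge z=yz^T-zy^T$ and $\{\,,\}$ the anticommutator. For antisymmetric $S$ we have $\tr(S\,y\wedge z)=-2\,y\cdot Sz$.

There is a unique rotation connection $\omega$ satisfying
\begin{equation}
de^a+\omega_{ab}\wedge e^b=\tau\wedge K_{ab}e^b \label{struct}
\end{equation}
with $K$ symmetric, namely $2\omega_{ab}=\iota_{e_b}de^a-\iota_{e_a}de^b-de^c(e_a,e_b)e^c$. Its curvature is $R=d\omega+\omega\wedge\omega$. Its covariant derivative is denoted by $\nabla$, with $\nabla_0=\nabla_{e_0}$, and by $D$ along a worldline. When $\tau(\dot x)=1$, the geodesic equation is
\begin{equation}
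Dv=\Gamma(v),\qquad \Gamma(v)=-\tfrac12v^2(Wv-\alpha)-Kv+Gv+\beta . \label{geo}
\end{equation}

The background can be packed into a Lorentzian metric in $d+2$ dimensions \cite{Barg},
\begin{equation}
g=e^ae^a+2\tau\sigma,\qquad \sigma=du+M,
\end{equation}
which has the null Killing vector $\xi=\partial_u$. The frame dual to $(\tau,e^a,\sigma)$ is written $(\bar e_0,\bar e_a,\xi)$. Koszul's formula gives the components of the Levi-Civita connection $\bar\nabla$ that we need,
\begin{equation}
g(\bar e_a,\bar\nabla\bar e_b)=\omega_{ab}-\tfrac12G_{ab}\,\tau-\tfrac12W_{ab}\,\sigma,\qquad
g(\bar\nabla_X\xi,Y)=\tfrac12\,d\tau(X,Y). \label{LC}
\end{equation}

\section{Action for the Spinning Particle in Curved Background}

We start from the massless spinning particle \cite{Brink} in the metric $g$, with coordinates $z=(x,u)$,
\begin{equation}
L=P\cdot\dot z+\frac i2\,\psi\cdot\bar D\psi-\frac N2P^2-i\chi\,\psi\cdot P-m\dot u . \label{Lbig}
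\end{equation}
Here $\psi$ is a Grassmann vector, $N$ and $\chi$ are multipliers, and $\bar D=\bar\nabla_{\dot z}$. The constraints $P^2$ and $\psi\cdot P$ are first class in any metric, because the curvature term in the bracket of $\psi\cdot P$ with itself vanishes by the cyclic identity.

Nothing depends on $u$. We may therefore treat $\nu=\sigma(\dot z)$ as an independent variable, which fixes the momentum conjugate to $u$ to be the mass $m$. The constraints commute with this momentum, so they remain first class. In this way (\ref{Lbig}) becomes a locally supersymmetric action on an arbitrary NC background.

With $\Sigma^{AB}=-i\psi^A\psi^B$, variation gives $\dot z=NP+i\chi\psi$ and $\bar D\psi=-\chi P$, and the equations take Papapetrou's form,
\begin{equation}
\bar DP_A=-\tfrac12\bar R_{ABCD}\,\dot z^B\Sigma^{CD},\qquad
\bar D\Sigma^{AB}=P^A\dot z^B-P^B\dot z^A . \label{MP}
\end{equation}

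\subsection{Gauge Symmetries and the Reduced Action}

Let us expand
\begin{equation}
P=p_a\bar e_a+\mu\,\bar e_0-E\,\xi,\qquad \psi=\epsilon^a\bar e_a+\eta\,\bar e_0+\bar\eta\,\xi .
\end{equation}
The constraints become $p^2-2\mu E$ and $\epsilon\cdot p-E\eta+\mu\bar\eta$. In flat spacetime $\mu=m$, and we recover the first order action of \cite{BM} after constant rescalings of the variables.

A super gauge transformation shifts $\eta$ by its parameter times $m$ plus nilpotent terms. No derivative of the parameter occurs, so the gauge $\eta=0$ may be imposed in the action. Define
\begin{equation}
S_{ab}=-i\epsilon^a\epsilon^b,\qquad \varphi_a=d\tau(\dot x,e_a)=\tau(\dot x)(\alpha-Wv)_a .
\end{equation}
By (\ref{LC}), the terms of $\frac i2\psi\cdot\bar D\psi$ that contain $\bar\eta$ add up to $\frac i2\epsilon^a\bar\eta\,\varphi_a$. The multipliers $\chi$ and $N$ give $\bar\eta=-\epsilon\cdot p/\mu$ and $E=p^2/2\mu$. We are left with
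\begin{align}
L={}&p\cdot\Big(e(\dot x)-\frac{S\varphi}{2\mu}\Big)-\frac{p^2}{2\mu}\tau(\dot x)+mM(\dot x)
+\nu\Big(\mu-m-\frac14\tr(SW)\Big)\nonumber\\
&+\frac i2\epsilon\cdot\dot\epsilon+\frac12\tr\Big[S\Big(\omega(\dot x)-\frac12G\,\tau(\dot x)\Big)\Big].
\end{align}
Now $\nu$ fixes $\mu=m+\frac14\tr(SW)$, and $p$ is eliminated by its own equation. The term $(S\varphi)^2$ that results is zero, since each of its summands contains the square of one $\epsilon^a$. Hence, without approximation,
\begin{equation}
L=mL_0+\frac i2\epsilon\cdot\dot\epsilon+\frac12\tr(SA), \label{L}
\end{equation}
where
\begin{equation}
A=\omega(\dot x)+\tau(\dot x)B,\qquad B=Q+\tfrac12v\wedge\alpha-\tfrac12G,\qquad
Q=\tfrac14v^2W-\tfrac12v\wedge Wv . \label{A}
\end{equation}

\subsection{Geometric Connection}

The quantity $A$ has a direct meaning. Let $k=\tau(\dot x)(\bar e_0+v^a\bar e_a-\frac12v^2\xi)$ be the null lift of $\dot x$. Let $E_a=\bar e_a-v^a\xi$ be the lift of $e_a$ that is orthogonal to $k$. Then (\ref{LC}) gives
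\begin{equation}
A_{ab}=g(E_a,\bar\nabla_kE_b).
\end{equation}
Since boosts and gauge transformations preserve $g$ and $\xi$, they preserve $A$. Under rotations $A$ transforms as a connection. A Weyl transformation sends $g$ to $\Omega^2g$ and $E_a$ to $E_a/\Omega$. It changes $\bar\nabla_kE_b$ only by multiples of $k$ and $E_b$, and so leaves the antisymmetric matrix $A$ unchanged. The theory thus depends only on the equivalence class of the background. Its Weyl invariance is inherited from that of the massless particle \cite{BCL}.

The coupling does not depend on the way we derived it. Suppose that $A'$ is another coordinate independent, continuous expression in $\dot x$, the fields $(\tau,e,M)$ and their first derivatives. Assume that it is homogeneous of degree one in $\dot x$, invariant under boosts and gauge transformations, and a connection under rotations. Assume also that it contains no dimensionful constant. Then, like $A$, it is invariant under the change of time unit $(\tau,e,M)\to(r\tau,e,M/r)$.

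The difference $A'-A$ is a tensor built from $\dot x$ and the first jet of $(g,\xi)$. In normal coordinates of $g$ this jet is determined by $\xi$ and $\bar\nabla\xi=\frac12d\tau$. (A change of coordinates that preserves $\xi=\partial_u$ to first order agrees to second order with a spacetime diffeomorphism combined with a gauge transformation.) In the rest frame of the particle we therefore have $A'-A=\tau(\dot x)\Delta(W,\alpha)$. The change of unit gives $\Delta(W,\alpha)=r\Delta(rW,\alpha)$, and letting $r\to0$ we find $A'=A$.

\section{Lagrangian Analysis}

For antisymmetric matrices $S$ and $Z$, define the symmetric matrix
\begin{equation}
I(S,Z)=\tfrac14\tr(SZ)\,\mathbf 1+\tfrac12\{S,Z\},
\end{equation}
and write $I=I(S,W)$. Then
\begin{equation}
\ell\equiv\tfrac12\tr(SB)=\tfrac12v\cdot Iv-\tfrac12v\cdot S\alpha-\tfrac14\tr(SG).
\end{equation}
The twist therefore replaces the mass by the inertia tensor $m+I$. The kinetic momentum and energy that follow from (\ref{L}) are
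\begin{equation}
\pi=(m+I)v-\tfrac12S\alpha,\qquad \E=\tfrac12v\cdot(m+I)v+\tfrac14\tr(SG). \label{pi}
\end{equation}

Set $\tau(\dot x)=1$ and displace the worldline by a spatial vector $y$, transporting $\epsilon$ with $\omega$. By (\ref{struct}) the covariant variation of $e(\dot x)$ is $Dy-Ky$. The variation of $\tau(\dot x)$ is $y\cdot(Wv-\alpha)$. Together with the equation for $\epsilon$, this gives
\begin{align}
y\cdot(D\pi+K\pi)&=y\cdot\big[m(Gv+\beta)-\E(Wv-\alpha)\big]+\nabla_y\ell+\tfrac12\tr\big(SR(y,\dot x)\big), \label{eom}\\
DS&=-[B,S]. \label{prec}
\end{align}
In $\nabla_y\ell$ the derivative acts on $W$, $\alpha$ and $G$ only. The equation along $\dot x$ follows from reparametrisation invariance. For $S=0$ we get back (\ref{geo}).

Since (\ref{pi}) inverts to $v=(m+I)^{-1}(\pi+\frac12S\alpha)$, these equations are a closed first order system for position, momentum and spin. They involve $\epsilon$ only through $S$. From now on we regard $S$ as a real antisymmetric matrix with $m+I$ invertible, so that classical spins of finite size are included.

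Subtracting the geodesic equation from (\ref{eom}), we obtain
\begin{equation}
(m+I)\big(Dv-\Gamma(v)\big)=F(x,v,S). \label{dev}
\end{equation}
The force $F$ is the Euler-Lagrange expression of $\frac12\tr(SA)$, evaluated with (\ref{geo}) and (\ref{prec}). It is exactly linear in $S$. The conditions for it to vanish are therefore the same whether $S$ is real or a Grassmann bilinear.

The force is a polynomial in $v$, and we write $F=F_3+F_2+F_1+F_0$ according to the degree. In a frame with $\alpha=0$ we use
\[
D(Iv)=-I([B,S],W)v+I(S,\nabla_vW+\nabla_0W)v+I\,Dv
\]
to find
\begin{align}
F_3&=I([Q,S],W)v+\tfrac12v^2IWv-\tfrac12(v\cdot Iv)Wv, \label{F3}\\
y\cdot F_2&=\tfrac12v\cdot I(S,\nabla_yW)v-y\cdot I(S,\nabla_vW)v, \label{F2}\\
F_1&=\Lambda(S)v,\\
y\cdot F_0&=-y\cdot I\beta-\tfrac14\tr(S\nabla_yG)+\tfrac12\tr\big(SR(y,e_0)\big).
\end{align}
Here
\begin{equation}
\Lambda(S)=\rho(S)-\tfrac12I([G,S],W)-I(S,\nabla_0W)+[I,K]-IG-\tfrac14\tr(SG)W, \label{Lam}
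\end{equation}
and $\rho(S)_{ab}=\frac12\tr(SR(e_a,e_b))$. Terms containing $\alpha$ are at most quadratic in $v$, so (\ref{F3}) holds in every frame.

The cubic term can be simplified. Put $w=Wv$, $q=v\cdot Sw$, $U=W^TW$ and $S'=[Q,S]$. From $Qz=\frac14v^2Wz-\frac12(w\cdot z)v+\frac12(v\cdot z)w$ we get
\begin{align*}
S'v&=\tfrac14v^2(WSv-3Sw)+\tfrac12qv,\\
S'w&=\tfrac14v^2(WSw-SWw)+\tfrac12qw+\tfrac12w^2Sv,\\
\tr(S'W)&=v\cdot USv .
\end{align*}
Equation (\ref{F3}) reads $F_3=\frac14\tr(S'W)v+\frac12(S'w+WS'v)+\frac14v^2\{S,W\}w-\frac12qw$. The terms in $qw$ and in $WSw$ cancel, and
\begin{equation}
F_3=\tfrac14(v\cdot Uv)Sv+\tfrac14(v\cdot USv)v-\tfrac18v^2\{S,U\}v . \label{cubic}
\end{equation}

\section{Conditions for Geodesic Motion}

The spin takes values in the bundle $\so(H)$. By a \emph{sector} we mean a subbundle $\V\subset\so(H)$ that the precession (\ref{prec}) preserves along every worldline. It is a class of polarisations that the particle cannot leave, even when it is steered by spin independent forces.

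A sector is called \emph{geodesic} if $F(x,v,S)=0$ for all $x$, all $v$ and all $S\in\V_x$. By (\ref{dev}), this holds exactly when every particle prepared in $\V$ follows the spinless trajectory with the same initial position and velocity. The case $\V=\so(H)$ is the universality of free fall for all spins.

\subsection{Twistless Backgrounds}

If $W$ vanishes identically then $Q=0$, and $A$ is linear in $\dot x$. It is then an ordinary connection on $H$, with some curvature $\mathcal R$. The sectors are its parallel subbundles, and the force is
\begin{equation}
y\cdot F=\tfrac12\tr\big(S\,\mathcal R(y,\dot x)\big). \label{wong}
\end{equation}
This vanishes for all $y$ and $v$ if and only if $S$ is orthogonal to every value of $\mathcal R$. By the Ambrose-Singer theorem \cite{AS}, the parallel translates of these values span the holonomy algebra $\mathfrak{hol}$ of $A$. A sector is therefore geodesic if and only if it lies in $\mathfrak{hol}^\perp$, which is itself a sector.

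All spins are geodesic when $A$ is flat, and such backgrounds are easily found. Locally a Weyl transformation gives $\tau=dt$, and a rotation gives $A=0$. Then $\omega=\frac12G\tau$, so by (\ref{struct}) the $e^a$ are closed on the slices of constant $t$. A boost, which does not change $A$, makes $e^a=dx^a$. Now $\omega=0$, and hence $G=0$. After a gauge transformation we have
\begin{equation}
\tau=dt,\qquad e^a=dx^a,\qquad M=-\Phi(t,x)\,dt . \label{newton}
\end{equation}
Conversely, $A=0$ for every $\Phi$. These are the Newtonian backgrounds.

\subsection{Restriction on the Twist}

Suppose that at one point, and for one spin $S\neq0$, the force vanishes for all $v$. Then $F_3=0$. Contracting (\ref{cubic}) with $v$ gives $v\cdot USv=0$. So $US$ is antisymmetric, which means that $U$ commutes with $S$. Equation (\ref{cubic}) now reduces to
\begin{equation}
v^2\,USv=(v\cdot Uv)\,Sv .
\end{equation}
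Whenever $Sv\neq0$, the quotient $v\cdot Uv/v^2$ is thus an eigenvalue of $U$. This quotient is continuous on the unit sphere and takes finitely many values on a dense subset. It is therefore constant, and $U=f^2\mathbf 1$. Either the twist vanishes at the point, or
\begin{equation}
d=2n,\qquad W=fJ,\qquad J^2=-\mathbf 1,\qquad f>0 . \label{fJ}
\end{equation}
Conversely, (\ref{fJ}) makes $F_3$ vanish for every $S$.

No sector was used in this argument. In odd $d$, at any point where $W\neq0$, every nonzero spin is therefore deflected for all velocities outside a proper algebraic subset.

\subsection{The CR Structure}

Let $\V\neq0$ be a geodesic sector, and work on a connected component of the set where $W\neq0$. There (\ref{fJ}) holds. Since $W$ is invertible, a unique boost makes $\alpha=0$. We use this frame, in which $e_0$ is the Reeb vector field of $\tau$. It is convenient to introduce the connection $\hat\nabla$ with connection form $\omega-\frac12G\tau$.

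We first find the possible sectors. For a section $S$ of $\V$, invariance means that $\hat\nabla_{e_0+v}S+[Q,S]$ lies in $\V$ for all $v$. Separating the powers of $v$, we see that $\hat\nabla$ preserves $\V$ and that $[Q,\V]\subset\V$. If $\Pi_v$ is the projector on the plane of $v$ and $Jv$, then
\begin{equation}
Q=fv^2\big(\tfrac14J+\tfrac12J\Pi_v\big).
\end{equation}
Summing over a unitary basis gives a nonzero multiple of $J$. The span of the matrices $Q$ therefore contains every $J\Pi_v$, and is the algebra $\uu(n)$ of antisymmetric matrices commuting with $J$. Under this algebra
\begin{equation}
\so(2n)=\RJ\oplus\su(n)\oplus\mm, \label{split}
\end{equation}
where $\mm$ consists of the antisymmetric matrices that anticommute with $J$. For $n\geq2$ the three summands are irreducible and inequivalent. For $n=1$ only the first is present. Hence $\V$ is a sum of some of these summands.

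Next we use the force. Let $T(y;v,v')=v\cdot I(S,\nabla_yW)v'$, which is symmetric in $v$ and $v'$. Polarising $F_2=0$ gives
\[
T(y;v,v')=T(v;y,v')+T(v';y,v).
\]
Adding the same relation with $y$ and $v$ exchanged shows that $T=0$. For the time direction we use the identity $[G,I]=I([G,S],W)+I(S,[G,W])$. It shows that the symmetric part of (\ref{Lam}) is $-I(S,\hat\nabla_0W)$, and this must vanish too.

Thus $I(S,Z)=0$ for $S\in\V$ and $Z=\hat\nabla_XW$, where $X$ is any vector. The trace of $I(S,Z)$ is $(1+d/4)\tr(SZ)$, so
\begin{equation}
\{S,Z\}=0 . \label{anti}
\end{equation}

We shall also need the identity $d(d\tau)=0$. With $d\tau=\frac12W_{ab}\,e^a\wedge e^b$ and (\ref{struct}), it reads
\begin{equation}
\nabla_{[a}W_{bc]}=0,\qquad \nabla_0W=-\{K,W\}. \label{bianchi}
\end{equation}

We now show that $Z=0$. There are three cases.

\smallskip\noindent
(i) $n\geq2$ and $\V\supset\su(n)$. A matrix that anticommutes with all of $\su(n)$ commutes with the commutators of its elements. These span $\su(n)$, so the matrix both commutes and anticommutes with every $S\in\su(n)$. Hence $ZS=0$. The images of these $S$ span $H$, and so $Z=0$.

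\smallskip\noindent
(ii) $\V=\RJ\oplus\mm$, which includes the case $n=1$. Differentiating $J^2=-\mathbf 1$ shows that $Z$ lies in $\RJ\oplus\mm$. We may take $S=Z$ in (\ref{anti}). Then $Z^2=0$, and an antisymmetric real matrix with this property is zero.

\smallskip\noindent
(iii) $n\geq2$, and $\V=\RJ$ or $\V=\mm$. If $\hat\nabla$ preserves $\mm$, it preserves $\mm^\perp=\uu(n)$ and its centre $\RJ$. So in both cases it preserves $\RJ$, and $\hat\nabla J=0$ because $J$ has constant norm. The first identity in (\ref{bianchi}) becomes $df\wedge J=0$ on $H$. For $n\geq2$ this gives $df|_H=0$. Spatial vector fields and their brackets span the tangent space, so $df=0$ and $Z=0$.

\smallskip
In all cases $\hat\nabla W=0$, and in particular $f$ is constant. But $f^2=\tr U/d$ is continuous on the whole of spacetime. The component on which we are working is therefore closed as well as open, and it is the whole of spacetime.

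The time component of $\hat\nabla W=0$, combined with (\ref{bianchi}), gives $\frac12[G,J]=-\{K,J\}$. The left side anticommutes with $J$ and the right side commutes with it. Both must vanish, and so
\begin{equation}
\nabla J=0,\qquad \{K,J\}=0,\qquad [G,J]=0 . \label{CR}
\end{equation}
In a unitary frame $\omega$ now takes values in $\uu(n)$. Let $\theta^j$ be the complex combinations of the $e^a$ of type $(1,0)$. By (\ref{struct}), $d\theta^j$ vanishes modulo $\tau$ and the $\theta^k$. So does $d\tau$, which is of type $(1,1)$. This says that $(H,J)$ is an integrable CR structure. It is strictly pseudoconvex, with Levi form proportional to the spatial metric.

We call a background a \emph{CR background} if (\ref{fJ}) holds with constant $f$, the structure $J$ is integrable, and $[G,J]=0$ in the Reeb frame. We have proved that a background with twist somewhere, and with a nonzero geodesic sector, is a CR background.

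\subsection{The Mass Gauge Field}

It remains to find the geodesic sectors of a CR background. We use three standard facts about a strictly pseudoconvex CR manifold with a chosen contact form \cite{CM,Web,Lee}.
\begin{itemize}
\item The Tanaka-Webster connection preserves $J$ and the Levi form, and satisfies (\ref{struct}) with symmetric $K$. It therefore equals $\omega$, and (\ref{CR}) holds.
\item Its Ricci form $\rho(J)$ is of type $(1,1)$, that is, it commutes with $J$.
\item For $n\geq2$, the totally trace free part of its $(1,1)$ curvature is the Chern-Moser tensor. This tensor vanishes identically if and only if the structure is spherical, meaning locally CR equivalent to the Heisenberg group.
\end{itemize}
In a unitary frame $A$ takes values in $\uu(n)$. Each summand of (\ref{split}) is therefore a sector. Since the force is linear in $S$, we can test them one at a time.

\medskip\noindent\emph{Spins in $\mm$.} Here $\tr(SA)$ vanishes identically as a function of $x$ and $\dot x$. There is no force, and $\mm$ is always geodesic.

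\medskip\noindent\emph{Spins along $J$.} For $S=sJ$, equation (\ref{prec}) makes $s$ constant. Put
\begin{equation}
c=-\tfrac12(n+2)f,\qquad \vartheta=\tfrac12\tr(J\omega),\qquad h=\tr(JG).
\end{equation}
Then $I=cs\mathbf 1$, and the Lagrangian for the worldline becomes
\begin{equation}
(m+cs)L_0+s\,\gamma(\dot x),\qquad \gamma=\vartheta-\tfrac14h\tau-cM . \label{shift}
\end{equation}
The force is $y\cdot F=s\,d\gamma(y,\dot x)$. So $\RJ$ is geodesic if and only if $d\gamma=0$.

To solve this condition, note that $d\vartheta|_H=\rho(J)$. Restricting $d\gamma=0$ to $H$ gives $cG=\rho(J)-\frac14hfJ$. Multiplying by $J$ and taking the trace, we get $h=-\tr(J\rho(J))/((n+1)f)$. Therefore $dM=dM_F$, where
\begin{equation}
M_F=\frac1c\,(\vartheta+\kappa\tau),\qquad \kappa=\frac{\tr\big(J\rho(J)\big)}{4(n+1)f}. \label{MF}
\end{equation}
Conversely, if $dM=dM_F$ then $cG=\rho(J)+\kappa fJ$. The same trace gives $h=-4\kappa$, so that $d\gamma=0$. This $G$ commutes with $J$, so $M_F$ defines a CR background on every strictly pseudoconvex CR manifold. A change of unitary frame alters $M_F$ by a closed form, and $dM_F$ is globally defined.

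The trace $\tr(J\rho(J))$ is twice Webster's scalar curvature for the contact form $\tau/f$. With $M=M_F$, the metric $g$ is thus given by Lee's formula for the Fefferman metric \cite{Lee}.

\medskip\noindent\emph{Spins in $\su(n)$, $n\geq2$.} We begin with the Heisenberg group,
\begin{equation}
\tau=dt+\tfrac12fJ_{ab}\,x^adx^b,\qquad e^a=dx^a,\qquad M=0, \label{heis}
\end{equation}
with $J$ constant. Here $\omega$, $K$, $G$, $\alpha$, $\beta$ and $M_F$ all vanish. The force reduces to $F_3$, which is zero by (\ref{fJ}). So all spins are geodesic.

Now take any spherical CR background with $dM=dM_F$. A local CR equivalence with (\ref{heis}) multiplies $\tau$ by some function. By (\ref{fJ}) it multiplies the spatial metric by the same function, which is therefore positive. A Weyl transformation, a rotation and a boost then bring the coframe to the form (\ref{heis}), with some gauge field $M'$. These operations keep the sector $\RJ$ geodesic. By the condition just derived, $dM'=0$. The background is thus locally equivalent to (\ref{heis}), and all spins are geodesic.

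For the converse, suppose that $\su(n)$ is geodesic. For $S\in\su(n)$ we have $I=fSJ$ and $I([G,S],W)=f[G,S]J$. These commute with $J$, whereas $[I,K]$ anticommutes with it. The part of $\Lambda(S)=0$ that commutes with $J$ is
\begin{equation}
\rho(S)^{1,1}=\tfrac12fJ\Big(\{S,G\}+\tfrac12\tr(SG)\mathbf 1\Big). \label{su}
\end{equation}
In complex components, the left side is the $(1,1)$ curvature tensor contracted with $S$. The right side is the contraction with $S$ of a sum of tensors of the form $\delta\otimes G$, with indices permuted. Equality for all traceless $S$ fixes the curvature up to one more term containing a Kronecker delta. Every such term is orthogonal to the totally trace free tensors. The Chern-Moser tensor therefore vanishes, and the structure is spherical.

By the preceding result, all spins are then geodesic for the gauge field $M_F$. Its field strength $G_F$ must satisfy (\ref{su}) with the same left side. The difference $C=G-G_F$ obeys
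\[
\{S,C\}+\tfrac12\tr(SC)\mathbf 1=0 .
\]
The trace gives $(n+2)\tr(SC)=0$. So $C$ anticommutes with $\su(n)$, and $C=0$ by the argument in (i). Hence $d(M-M_F)=\tau\wedge\zeta$ for some one form $\zeta$. This two form is closed, so $d\tau\wedge\zeta=0$ on $H$. For $n\geq2$ this forces $\zeta|_H=0$, and therefore $dM=dM_F$.

\subsection{The Classification}

We can now collect what has been proved.

\medskip
\noindent\emph{On a connected NC background with $d\geq2$ and arbitrary torsion, there is a geodesic sector $\V_{\max}$ that contains all the others. It is given by the following table.}
\begin{center}
\begin{tabular}{l|l}
Background & $\V_{\max}$\\ \hline
$W\equiv0$ & $\mathfrak{hol}^\perp$\\
$W\not\equiv0$, not a CR background & $0$\\
CR, $dM\not\equiv dM_F$ & $\mm$\\
CR, $dM=dM_F$, $n\geq2$, not spherical & $\RJ\oplus\mm$\\
CR, $dM=dM_F$, and $n=1$ or spherical & $\so(2n)$
\end{tabular}
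\end{center}
\emph{In particular, particles of all spins move on geodesics if and only if the background is locally equivalent to one of the following:}
\begin{enumerate}
\item \emph{a Newtonian background (\ref{newton}), with arbitrary $d$ and $\Phi$;}
\item \emph{for $d=2$, any background with constant nonzero twist and $M=M_F$;}
\item \emph{for $d=2n\geq4$, the Heisenberg group (\ref{heis}).}
\end{enumerate}

In item 2 there is no further condition, because every $J$ is integrable when $n=1$. The ranks of $\mm$ and $\RJ\oplus\mm$ are $n(n-1)$ and $n(n-1)+1$. The third row is realised by adding any nonzero multiple of $\tau$ to $M_F$.

In $3+1$ dimensions only the first two rows occur. The holonomy algebra is then $0$, $\so(2)$ or $\so(3)$. The geodesic spins are, respectively, all spins, those whose axial vector is orthogonal to the parallel axis, or none.

An example provides a check of the cancellation in item 2. Take any surface, with coframe $e^1,e^2$ and Gaussian curvature $\mathcal K$, so that $d\omega_{12}=\mathcal K\,e^1\wedge e^2$. With $\tau=dt$ and $M=0$, equation (\ref{wong}) gives a transverse force of magnitude $|s\mathcal Kv|$. Now choose instead
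\begin{equation}
d\tau=f\,e^1\wedge e^2,\qquad M=\frac{2}{3f}\Big(\omega_{12}-\frac{\mathcal K}{4f}\,\tau\Big).
\end{equation}
With $J_{12}=1$ we have $K=0$, $\rho(J)=-\mathcal KJ$, $G=\mathcal KJ/2f$, $\beta=-\nabla\mathcal K/6f^2$ and $I=-\frac32fs$. The formulas of section 4 give $F_3=F_2=0$ and
\[
\Lambda=s\Big(-\mathcal K+\frac34\mathcal K+\frac14\mathcal K\Big)J=0,\qquad
F_0=s\Big(-\frac{1}{4f}+\frac1{4f}\Big)\nabla\mathcal K=0 .
\]
The force cancels for arbitrary $\mathcal K$. In agreement with (\ref{shift}), the spin only changes the mass to $m-\frac32fs$.

\section{Comparison with Existing Results}

At $\chi=\eta=0$, the action of Banerjee and Mukherjee \cite{BM} has the form (\ref{L}) with $M=0$ and with a velocity independent rotation connection in place of $A$. For vanishing torsion our $A$ is of this kind. Section 3.2 shows that, once twist is present, no velocity independent connection built from the first derivatives of the background can play this role. The obstacle met in \cite{BM} when passing to the momenta was the absence of a nondegenerate metric. It is removed covariantly in (\ref{MP}), and in the physical variables in (\ref{pi})--(\ref{prec}).

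For $d\tau=0$ the force (\ref{wong}) is the NR Papapetrou force of \cite{Kunzle,BCG}. Its vanishing in the Newtonian case is an immediate consequence of their equations, and we claim no novelty for it. Null reduction is also standard, both for the geometry \cite{Barg} and for spinors \cite{DHP}. What is new is the solution of the condition $F=0$ for arbitrary torsion, and in particular the last four rows of the table. They show that the deviation from geodesic motion found in \cite{BCG,BM} has exceptions with arbitrary curvature, and they list all of them.

In general relativity, geodesic motion of spinning bodies has been examined for special orbits and spin directions, for example in \cite{SS}. We ask instead that it hold for every initial velocity. The worldline of a relativistic massless spinning particle depends on a choice of centroid, fixed by $\Sigma^{AB}t_B=0$ for some vector field $t$ \cite{HO}. In the NR theory the background supplies the vector $t=\xi$. Our gauge $\eta=0$ is this condition, which says that the mass dipole vanishes. The classification refers to this worldline.

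Fefferman metrics have several known characterisations: by curvature conditions along a null Killing vector \cite{Graham}, by conformal holonomy \cite{CG}, and by twistor spinors \cite{Lew}. Taghavi-Chabert \cite{TC} has shown that conditions on the Weyl tensor along a twisting null congruence induce an almost CR structure, and has studied Fefferman metrics perturbed by a one form. Equation (\ref{fJ}) and the third row of the table are close to those results. Our characterisation is dynamical, since it assumes only that some class of spins falls freely.

The geodesics of the Fefferman backgrounds are known curves. Null geodesics of a Fefferman metric that are not orthogonal to $\xi$ project to the chains of Cartan, Chern and Moser \cite{Fef,CM}. Cheng, Marugame, Matveev and Montgomery \cite{CMMM} identified the chains with the extremals of a Kropina Lagrangian, which is $L_0$ with $M=M_F$. They also proved that two such Lagrangians with nonintegrable kernel have the same extremals only if they differ by a constant factor and a closed form. Equation (\ref{shift}) realises this freedom, with the spin supplying the factor.

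\section{Conclusions}

We have found the exact force on a NR spinning particle in a NC background with arbitrary torsion, and have determined all the backgrounds and sectors of spin for which it vanishes. Without twist, the spins that fall freely are those orthogonal to the holonomy algebra. With twist, a single nonzero geodesic sector forces the spatial dimension to be even, the twist to have constant magnitude, and spacetime to be a CR manifold. If the sector contains the direction of the twist, the mass gauge field is fixed to be Fefferman's and the particle moves on chains.

The analysis is classical, and it treats the background as given, with no field equations imposed. Twisting backgrounds have no surfaces of absolute simultaneity, so they should be understood as external sources for NR matter. We have not considered quadrupole couplings, or spins that are free of force only on particular orbits. It would be interesting to know whether the same classification governs the reduction of the L\'evy-Leblond equation to a spinless Schr\"odinger equation with shifted mass. The twistor spinors carried by Fefferman metrics \cite{Lew} make this plausible, but we have not proved it.

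\end{document}
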